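# Short proofs for mean values at polynomial arguments and for sums of powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** La Bretèche and Tenenbaum bounded from below the number of integers representable by certain sums of powers, starting from an upper bound for averages of arithmetic functions over values of polynomials in several variables. We give short proofs of both theorems. No earlier estimate of Shiu or Nair–Tenenbaum type is assumed.

**Keywords:** Erdős–Hooley Δ-function, sums of powers, sieve, Rankin's method.

**2020 Mathematics Subject Classification:** primary 11N25; secondary 11N37, 11P05.

## 1. Introduction

Let $\Delta(n)$ denote the largest number of divisors of $n$ in an interval of the form $]e^u,e^{u+1}]$, and write
$$\mathfrak S(x):=\frac1{\log x}\sum_{n\le x}\frac{\Delta(n)}n .$$
Refining work of Koukoulopoulos and Tao [9], La Bretèche and Tenenbaum [2] showed that
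$$\mathfrak S(x)\ll(\log\log x)^{5/2}\qquad(x\ge3).\tag{1.1}$$

Since Hooley's article [8], such bounds have been applied to sums of powers; see in particular Robert [12]. Fix positive integers $c_0,\dots,c_t$ and $\ell_0\le\dots\le\ell_t$, and let $V_0(x)$ count the integers $n\le x$ of the form $\sum_{0\le j\le t}c_jm_j^{\ell_j}$ with $m_j\in\mathbb N$. The following result is [1; th. 1.1].

**Theorem 1.1.** *Suppose that $t\ge2$, $\ell_0=2$, $\ell_1\in\{3,4\}$ and $\sum_{1\le j\le t}1/\ell_j=\frac12$. Let $s$ be the largest integer in $[1,t-1]$ such that the last $s$ exponents are equal. Suppose further that*

(i) $s\le3$;

(ii) $\ell_t\ge26$ *if* $s=3$;

(iii) $\sum_{j\ge i}1/\ell_j\le1/\ell_{i-1}$ *for* $1\le i\le t-s+1$.

*Then, for large $x$,*
$$V_0(x)\gg x/\mathfrak S(x)\gg x/(\log\log x)^{5/2}.\tag{1.2}$$

In [1], this is derived from a general mean value estimate, Theorem 3.1 below, which is obtained by inserting a new sieve lemma into Henriot's proof [6], [7]. The derivation then involves a dissection into short boxes, exponential sums to prime power moduli, and an induction initialized by results of Robert and Salberger.

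We prove the mean value estimate in full from three short lemmas. To deduce Theorem 1.1, we apply the Cauchy–Schwarz inequality to only a positive proportion of the representations. Each variable is kept in one dyadic interval, as is customary in Waring's problem, and each value of the sum of the last two or three terms is represented only once. The short boxes and the induction then disappear. For two equal final exponents, an elementary argument in the manner of Erdős and Mahler [5] replaces the determinant method.

Apart from textbook facts, two results are quoted, both of which are also quoted in [1]. One is (1.1), which serves only for the second inequality in (1.2). The other is needed only when $s=3$. It is Salberger's bound [13; § 4, cor. 4.6], in the form used in [1; (1.4)]: for fixed positive integers $a_1,a_2,a_3$ and $\ell\ge26$,
$$\Big|\Big\{(\mathbf m,\mathbf n)\in(\mathbb Z\cap[1,M])^6:\ \sum_{j\le3}a_jm_j^\ell=\sum_{j\le3}a_jn_j^\ell\Big\}\Big|\ll M^3.\tag{1.3}$$

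## 2. Notation

The letter $p$ denotes a prime and $v_p$ the associated valuation. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. The *$y$-friable part* of $n$ is $\prod_{p\le y}p^{v_p(n)}$.

Vectors of positive integers are multiplied coordinatewise. We write $\wp\mathbf a$ for the product of the coordinates of $\mathbf a$, and call $\mathbf a,\mathbf b$ coprime if $(\wp\mathbf a,\wp\mathbf b)=1$. Multiplicative functions of vectors are defined accordingly. They are determined by their values at the *blocks* $p^{\boldsymbol\nu}:=(p^{\nu_h})_h$, where $|\boldsymbol\nu|:=\sum_h\nu_h\ge1$.

The class $\mathcal M_k(A,B,\varepsilon)$ consists of the functions $F\ge0$ of $k$ positive integers such that
$$F(\mathbf{ab})\le\min\{A^{\Omega(\wp\mathbf b)},B(\wp\mathbf b)^\varepsilon\}F(\mathbf a)$$
for coprime $\mathbf a,\mathbf b$. We set $F=0$ when an argument vanishes.

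Let $Q_1,\dots,Q_k\in\mathbb Z[X_1,\dots,X_t]$ be primitive. Their product $Q$ has degree $g\ge1$, and $\|Q\|$ is the largest modulus of its coefficients. Write
$$Q_j=\pm\prod_{1\le h\le r}R_h^{\gamma_{jh}},\qquad\gamma_h:=\sum_{j}\gamma_{jh}\ge1,$$
with non-constant $R_h\in\mathbb Z[X_1,\dots,X_t]$. In [1] the $R_h$ are the irreducible factors of $Q$, but irreducibility will play no part here. For $\mathbf a=(a_1,\dots,a_r)$, put
$$\widehat F(\mathbf a):=F\Big(\prod_ha_h^{\gamma_{1h}},\dots,\prod_ha_h^{\gamma_{kh}}\Big),\qquad a'':=\prod_ha_h^{\gamma_h}.$$
Then $\wp\mathbf a\mid a''\mid(\wp\mathbf a)^g$ and, for coprime $\mathbf a,\mathbf b$,
$$\widehat F(\mathbf{ab})\le\min\{A^{\Omega(b'')},B(b'')^\varepsilon\}\widehat F(\mathbf a).\tag{2.1}$$

Let $\delta(d)$ be the density of $\{\mathbf n\in\mathbb Z^t:d\mid Q(\mathbf n)\}$, and let $f(\mathbf a)$ be the density of
$$\mathcal N(\mathbf a):=\{\mathbf n\in\mathbb Z^t:\ v_p(R_h(\mathbf n))=v_p(a_h)\quad(p\mid\wp\mathbf a,\ 1\le h\le r)\}.$$
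This set is periodic modulo $(\wp\mathbf a)^2$. In the notation of [1], $\delta(d)=\varrho_Q^+(d)/d^t$ and $f(\mathbf a)=\varrho^\#_{\mathbf R}(\mathbf a)/\mathcal K(\mathbf a)^t$. Both functions are multiplicative. Since the sets $\mathcal N(p^{\boldsymbol\nu})$ are disjoint for given $p$,
$$\sum_{|\boldsymbol\nu|\ge\nu}f(p^{\boldsymbol\nu})\le\delta(p^\nu)\qquad(\nu\ge1).\tag{2.2}$$
Finally, put
$$E(v):=\sum_{\wp\mathbf a\le v}\widehat F(\mathbf a)f(\mathbf a),\qquad W(v):=\prod_{g<p\le v}(1-\delta(p)).$$

## 3. Statement of the mean value estimate

**Theorem 3.1.** *Let $\alpha\in\,]0,1]$, $\beta\in\,]0,1[$, $A,B\ge1$, $0<\varepsilon\le\alpha\beta/(50g^2)$ and $F\in\mathcal M_k(A,B,\varepsilon)$. If the positive integers $x_j,y_j$ satisfy*
$$x:=\min_jx_j\ge c\,\big(\max_jx_j+\|Q\|\big)^\beta,\qquad x_j^\alpha\le y_j\le x_j\quad(1\le j\le t),$$
*then*
$$\sum_{x_j-y_j<n_j\le x_j\ (1\le j\le t)}F(|Q_1(\mathbf n)|,\dots,|Q_k(\mathbf n)|)\ll\wp\mathbf y\;W(x)E(x).\tag{3.1}$$
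*The number $t$ of variables being fixed, $c$ and the implied constant depend only on $g,\alpha,\beta,A,B$.*

*Remarks.* (i) This contains [1; th. 3.1], including the uniformity in $Q$. There, $\varepsilon\le\alpha\beta/\{50g^2(\beta g+1)\}$, and $E(x_1+\dots+x_t)$ stands in place of $E(x)$.

(ii) The idea of splitting off a friable divisor and sifting the cofactor is due to Erdős [4]. It was developed by Wolke [17], Shiu [14], Nair [10], Nair and Tenenbaum [11], and Henriot [6]. The closest recent account is that of Chan, Koymans, Pagano and Sofos [3], which uses ten preparatory lemmas and the traditional four cases. Combining Rankin's method with a convolution, as we do through Lemma 4.2, also belongs to this tradition: compare [6; lemma 2] and [3; lemma 2.4].

(iii) The saving here comes from the choice (4.5), which ties Rankin's exponent to the *smaller* of the two losses allowed by (2.1). Once large powers of small primes are set aside, the single inequality (4.6) covers every case. We need neither a separate estimate for very friable integers nor a bound for sums over all friable integers in terms of truncated sums.

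## 4. Proof of Theorem 3.1

### 4.1. Three lemmas

**Lemma 4.1.** *For all $p$ and $\nu\ge1$, we have $\delta(p)\le g/p$ and $\delta(p^\nu)\ll_gp^{-\nu/g}$.*

The first bound is the Schwartz–Zippel inequality. A slightly weaker form of the second is deduced in [1] from a theorem of Stewart [15]. We use instead the interpolation argument familiar from estimates for sublevel sets.

*Proof.* By Newton's formula, $Q$ is a linear combination of products $\prod_j\binom{X_j}{i_j}$ with $\sum_j i_j\le g$, whose coefficients are integral combinations of values of $Q$. The greatest common divisor of these values therefore divides all coefficients of $g!\,Q$, and so divides $g!$. Choose $\boldsymbol\xi\in\mathbb Z^t$ with $v_p(Q(\boldsymbol\xi))\le\kappa:=v_p(g!)$. We may assume $\nu>\kappa$, and we put $\mu:=\lceil(\nu-\kappa)/g\rceil$.

For $\boldsymbol\eta\in\mathbb Z^t$, the roots modulo $p^\nu$ of $T(\lambda):=Q(\boldsymbol\xi+\lambda\boldsymbol\eta)$ occupy at most $g$ classes modulo $p^\mu$. Indeed, if $\lambda_0,\dots,\lambda_g$ were roots in distinct classes, then
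$$T(0)=\sum_iT(\lambda_i)\prod_{j\ne i}\frac{\lambda_j}{\lambda_j-\lambda_i}$$
would have valuation at least $\nu-g(\mu-1)>\kappa$. The proportion of roots among invertible residues $\lambda$ modulo $p^\nu$ is thus at most $g/\varphi(p^\mu)$. For each invertible $\lambda$, the point $\boldsymbol\xi+\lambda\boldsymbol\eta$ runs through $(\mathbb Z/p^\nu\mathbb Z)^t$ when $\boldsymbol\eta$ does. Averaging over $\boldsymbol\eta$ gives $\delta(p^\nu)\le g/\varphi(p^\mu)\ll_gp^{-\nu/g}$. ∎

**Lemma 4.2.** *Let $u,u_0\ge0$ be multiplicative, and put $\vartheta(p^{\boldsymbol\nu}):=\max\{0,u(p^{\boldsymbol\nu})-u_0(p^{\boldsymbol\nu})\}$. If*
$$u(p^{\boldsymbol\nu})\ll f(p^{\boldsymbol\nu})p^{|\boldsymbol\nu|/(2g)},\qquad\sum_p\ \sum_{1\le|\boldsymbol\nu|\le5g}\vartheta(p^{\boldsymbol\nu})\ll1,$$
*then, uniformly for $v\ge1$,*
$$\sum_{\wp\mathbf a\le v}\widehat F(\mathbf a)u(\mathbf a)\ll\sum_{\wp\mathbf a\le v}\widehat F(\mathbf a)u_0(\mathbf a).$$

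*Proof.* Extend $\vartheta$ multiplicatively. Then $u(\mathbf m)\le\sum u_0(\mathbf a)\vartheta(\mathbf b)$, the sum being over coprime factorizations $\mathbf m=\mathbf{ab}$. Apply (2.1) to each block of $\mathbf b$ in turn. The left-hand sum is then at most the right-hand sum multiplied by
$$\prod_p\Big(1+\sum_{|\boldsymbol\nu|\ge1}\vartheta(p^{\boldsymbol\nu})\min\{A^{g|\boldsymbol\nu|},Bp^{g\varepsilon|\boldsymbol\nu|}\}\Big).$$
The terms with $|\boldsymbol\nu|\le5g$ have bounded total by hypothesis. Since $g\varepsilon\le1/(50g)$, Lemma 4.1 and (2.2) show that the others contribute $\ll\sum_{\nu>5g}p^{-2\nu/(5g)}\ll p^{-2}$ at each prime. Hence the product is bounded. ∎

Let $\mathcal B$ be the range of summation in (3.1), and put
$$D:=x^{\alpha/6},\qquad z:=D^{1/(4g)},\qquad\psi(\mathbf a):=\prod_{p\mid\wp\mathbf a,\ p>g}(1-g/p)^{-1}.$$
All sides of $\mathcal B$ are at least $D^6$. So a set $\mathcal N$ of density $\varrho$ which is periodic modulo $q\le D^6$ satisfies
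$$|\mathcal N\cap\mathcal B|=\varrho\,|\mathcal B|\{1+O(q/D^6)\}.\tag{4.1}$$
By Lemma 4.1 and Mertens' theorem,
$$W(x)\gg(\log x)^{-g},\qquad W(w)\ll W(x)\Big(\frac{\log x}{\log w}\Big)^g\quad(1<w\le x).\tag{4.2}$$

**Lemma 4.3.** *Let $\wp\mathbf a\le D^2$ and $1<w\le z$. The number of $\mathbf n\in\mathcal N(\mathbf a)\cap\mathcal B$ for which every prime factor $p\le w$ of $Q(\mathbf n)$ divides $\wp\mathbf a$ is $\ll|\mathcal B|f(\mathbf a)\psi(\mathbf a)W(w)$.*

*Proof.* Let $\Pi$ be the product of the primes in $]g,w]$ not dividing $\wp\mathbf a$. As $\delta(p)\le g/p$, the upper bound sieve [16; th. I.4.4] applies in the following form. If a finite sequence of integers has $Y\delta(d)+r_d$ terms divisible by $d$ for each $d\mid\Pi$, then the number of its terms prime to $\Pi$ is
$$\ll_gY\prod_{p\mid\Pi}(1-\delta(p))+\sum_{d\mid\Pi,\ d\le w}|r_d|.$$
Take the sequence of values of $Q$ on $\mathcal N(\mathbf a)\cap\mathcal B$, with $Y=|\mathcal B|f(\mathbf a)$. The product is at most $\psi(\mathbf a)W(w)$. For $d\le w$, the Chinese remainder theorem and (4.1) with $q=d(\wp\mathbf a)^2$ give $r_d\ll Yz/D^2$. The remainders therefore total $\ll Y/D\ll YW(w)$. ∎

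### 4.2. Completion of the proof

Taking $c$ large, we may assume that $z\ge2$ and that, on $\mathcal B$,
$$|Q(\mathbf n)|\le x^{2g/\beta},\qquad\text{whence}\quad|Q(\mathbf n)|^\varepsilon\le x^{\alpha/(25g)}\le z.\tag{4.3}$$
Only points with $Q(\mathbf n)\ne0$ contribute. For these, put $\mathbf m:=(|R_h(\mathbf n)|)_h$. The summand in (3.1) is then $\widehat F(\mathbf m)$, and $m''=|Q(\mathbf n)|$.

We first discard those $\mathbf n$ for which $Q(\mathbf n)$ is divisible by some $p^\nu>D$ with $p\le z$. For each $p$, the least such power is at most $Dz$. By (4.1) and Lemma 4.1, we discard $\ll|\mathcal B|zD^{-1/g}=|\mathcal B|/z^3$ points. Each satisfies $\widehat F(\mathbf m)\le Bz\widehat F(1,\dots,1)\le BzE(x)$. Their contribution is acceptable by (4.2).

For any other $\mathbf n$, let $y$ be the least prime $\le z$ such that the $y$-friable part of $\wp\mathbf m$ exceeds $D$. If there is none, put $y:=z$. Write $\mathbf m=\mathbf{ab}$, where $\mathbf a$ consists of the $y$-friable parts of the coordinates. Put $z_j:=z^{1/j}$, and define $j\ge1$ by $z_{j+1}<y\le z_j$. Then $j\le2\log z$. Since each block of $\mathbf a$ has product at most $D$, we have
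$$\wp\mathbf a\le D^2,\qquad P^+(\wp\mathbf a)\le z_j,\qquad P^-(\wp\mathbf b)>z_{j+1},\qquad\wp\mathbf a>D\ \text{ if }j\ge2.\tag{4.4}$$

As $b''\mid Q(\mathbf n)$, relations (4.3) and (4.4) give $\Omega(b'')\ll j$ and $(b'')^\varepsilon\le z$. Hence, by (2.1), there is a constant $C\ge1$ such that
$$\widehat F(\mathbf m)\le BL_j\widehat F(\mathbf a),\qquad L_j:=\min(e^{Cj},z).$$
Define $\sigma_j$ by
$$D^{\sigma_j}=L_j^2,\qquad\text{so that}\quad\sigma_j\le\frac1{2g},\quad\sigma_j\log z_j\le C.\tag{4.5}$$
We have $(\wp\mathbf a)^{\sigma_j}>L_j^2$ when $j\ge2$, while $L_1\ll1$. In all cases, therefore,
$$\widehat F(\mathbf m)\ll\widehat F(\mathbf a)(\wp\mathbf a)^{\sigma_j}/L_j.\tag{4.6}$$

Lemma 4.3, with $w=z_{j+1}$, bounds the number of $\mathbf n$ giving rise to a given pair $(j,\mathbf a)$. The remaining part of the sum (3.1) is thus
$$\ll|\mathcal B|\sum_{j\le2\log z}\frac{W(z_{j+1})}{L_j}\sum_{\wp\mathbf a\le D^2}\widehat F(\mathbf a)u_j(\mathbf a),\tag{4.7}$$
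where $u_j(\mathbf a):=f(\mathbf a)\psi(\mathbf a)(\wp\mathbf a)^{\sigma_j}$ if $P^+(\wp\mathbf a)\le z_j$, and $u_j(\mathbf a):=0$ otherwise.

Apply Lemma 4.2 with $u=u_j$ and $u_0=f$. The first hypothesis holds because $\psi(p^{\boldsymbol\nu})=1+O(1/p)$ and $\sigma_j\le1/(2g)$. The second holds uniformly in $j$ because, by (2.2) and (4.5),
$$\sum_{p\le z_j}\ \sum_{1\le|\boldsymbol\nu|\le5g}f(p^{\boldsymbol\nu})\big\{\psi(p^{\boldsymbol\nu})p^{|\boldsymbol\nu|\sigma_j}-1\big\}\ll\sum_{p\le z_j}\frac1p\Big(\frac1p+\sigma_j\log p\Big)\ll1.$$
So the inner sum in (4.7) is $\ll E(D^2)\le E(x)$. By (4.2), the whole expression is
$$\ll|\mathcal B|W(x)E(x)\sum_{j\le2\log z}j^g\Big(e^{-j}+\frac1z\Big)\ll|\mathcal B|W(x)E(x).$$
This proves Theorem 3.1. ∎

## 5. Proof of Theorem 1.1

### 5.1. Statements

We return to the notation of the introduction. Implied constants may now depend on the $c_j$ and $\ell_j$, and $x$ is large. Put
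$$M_j:=\Big\lfloor\frac12\Big(\frac{x}{c_0+\dots+c_t}\Big)^{1/\ell_j}\Big\rfloor,\qquad I_j:=\mathbb Z\,\cap\,]M_j,2M_j],$$
$$\mathcal C_i:=I_i\times\dots\times I_t,\qquad\Phi_i(\mathbf m):=\sum_{i\le j\le t}c_jm_j^{\ell_j}.$$
Thus $|\mathcal C_0|\asymp x$, and $\Phi_0\le x$ on $\mathcal C_0$. Let $i_0:=t-1$ if $s\le2$, and $i_0:=t-2$ if $s=3$. Hypothesis (iii) yields
$$|\mathcal C_{i+1}|\ll M_i\qquad(0\le i<i_0).\tag{5.1}$$

With the convention $\Delta(0):=0$, the function $\Delta$ enters, as in [8], through the inequality
$$\big|\{(m,n)\in I_i^2:\ m\ne n,\ c_i(m^{\ell_i}-n^{\ell_i})=N\}\big|\le\ell_i\,\Delta(|N|)\qquad(N\in\mathbb Z).\tag{5.2}$$
Indeed, $d:=(m^{\ell_i}-n^{\ell_i})/(m-n)$ is a divisor of $N$ lying in $]\ell_iM_i^{\ell_i-1},\ell_i(2M_i)^{\ell_i-1}]$. It determines $m-n$. It then determines $n$, since $d$ increases strictly with $n$ when $m-n$ is fixed.

**Proposition 5.1.** *For $1\le i\le t-1$, we have*
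$$\sum_{\mathbf m,\mathbf n\in\mathcal C_i}\Delta\big(|\Phi_i(\mathbf m)-\Phi_i(\mathbf n)|\big)\ll|\mathcal C_i|^2\,\mathfrak S(x).$$

**Proposition 5.2.** *The polynomial $\Phi_{i_0}$ takes $\gg|\mathcal C_{i_0}|$ distinct values on $\mathcal C_{i_0}$.*

### 5.2. Proof of Proposition 5.1

Every divisor of $ab$ is the product of a divisor of $a$ and a divisor of $b$, so $\Delta(ab)\le\Delta(a)\tau(b)$. Consequently $\Delta\in\mathcal M_1(2,B,\varepsilon)$ for every $\varepsilon>0$ and suitable $B$. For the same reason, we may replace $\Phi_i(\mathbf m)-\Phi_i(\mathbf n)$ by its quotient $Q$ by $\gcd(c_i,\dots,c_t)$.

Apply Theorem 3.1 with $k=r=1$, $R_1=Q$, $\alpha=\frac12$ and $\beta=1/\ell_t$. The sum is then $\ll|\mathcal C_i|^2W(2M_t)E(x)$. We claim that
$$\delta(p)=1/p+O(1/p^2),\qquad\delta(p^2)\ll1/p^2.\tag{5.3}$$
We may assume $p\nmid c_i\cdots c_t$. By orthogonality,
$$\delta(p)=\frac1p\sum_{a\bmod p}\ \prod_{i\le j\le t}\Big|\frac1p\sum_{m\bmod p}\mathrm e\big(ac_jm^{\ell_j}/p\big)\Big|^2,$$
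where $\mathrm e(\cdot)$ is the usual additive character of $\mathbb R/\mathbb Z$. For $a\ne0$, the Gauss sums have modulus at most $\ell_j\sqrt p$, and the product has at least two factors. This gives the first estimate.

For the second, recall that $(\mathbb Z/p^2\mathbb Z)^*$ is cyclic. When the other variables are fixed, $p^2\mid Q$ therefore holds for at most $\ell_t$ invertible classes $m_t$ modulo $p^2$, and likewise for $n_t$. The remaining event $p\mid(m_t,n_t)$ has density $1/p^2$. This proves (5.3).

It follows that $W(2M_t)\ll1/\log x$. By (2.2) and (5.3), Lemma 4.2 applies with $u=f$ and $u_0(n)=1/n$, and gives $E(x)\ll\mathfrak S(x)\log x$. ∎

### 5.3. Proof of Proposition 5.2

By the Cauchy–Schwarz inequality, the conclusion holds whenever $\Phi_{i_0}(\mathbf m)=\Phi_{i_0}(\mathbf n)$ has $\ll|\mathcal C_{i_0}|$ solutions in $\mathcal C_{i_0}^2$. For $s=3$, this is (1.3). For $\ell_{t-1}<\ell_t$, inequality (5.2) and the divisor bound show that there are at most $M_{t-1}M_t+M_t^2x^{o(1)}\ll M_{t-1}M_t$ solutions.

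There remains the form $T(m,n)=am^\ell+bn^\ell$ on $]M,2M]^2$, where $a=c_{t-1}$, $b=c_t$, $\ell=\ell_t\ge3$ and $M=M_t$. As in [5], we retain the pairs at which $T$ has a small friable part. Because the variables are bounded by $2M$, a congruence argument familiar from the study of Thue equations (cf. [15]) can then replace the $p$-adic Thue–Siegel theorem used in [5].

Consider the coprime pairs $(m,n)$, of which there are at least $M^2/2$. Among them, $\ll M^2/p^\nu+M$ satisfy $p^\nu\mid T(m,n)$. Indeed, one of $m,n$ is prime to $p$, and it is confined to at most $2ab\ell$ classes modulo $p^\nu$ once the other is fixed.

Let $0<\eta<\frac12$, and let $T_\eta$ denote the $M^\eta$-friable part of $T$. Then
$$\sum_{(m,n)=1}\log T_\eta(m,n)\ll\sum_{p\le M^\eta}\ \sum_{\nu\ge1,\ p^\nu\le x}\Big(\frac{M^2}{p^\nu}+M\Big)\log p\ll(\eta M^2+M^{3/2})\log M,$$
with constants independent of $\eta$. Fixing $\eta$ small enough, we obtain at least $M^2/4$ coprime pairs with $T_\eta(m,n)\le\sqrt M$. It suffices to show that any value $N$ is taken by $O(1)$ of these pairs.

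Let $q$ be the quotient of such an $N$ by its $M^\eta$-friable part. For large $M$, we have
$$q>M^{5/2}>4M^2,\qquad\omega(q)\le(\ell+1)/\eta,\qquad(q,2ab)=1.$$
If $T(m,n)=N$ and $(m,n)=1$, then $(n,q)=1$. Hence $m/n$ is one of the at most $\ell^{\omega(q)}\ll1$ roots of $a\xi^\ell+b\equiv0\pmod q$. Two pairs giving the same root satisfy $q\mid mn'-m'n$ and $|mn'-m'n|<4M^2<q$. Thus $m/n=m'/n'$, and the pairs coincide. ∎

### 5.4. Conclusion

By Proposition 5.2, there is a set $\mathcal T\subset\mathcal C_{i_0}$ with $|\mathcal T|\gg|\mathcal C_{i_0}|$ on which $\Phi_{i_0}$ is injective. Put
$$\mathcal A:=I_0\times\dots\times I_{i_0-1}\times\mathcal T,$$
so that $|\mathcal A|\asymp x$. Let $V_2$ be the number of pairs $(\mathbf m,\mathbf n)\in\mathcal A^2$ with $\Phi_0(\mathbf m)=\Phi_0(\mathbf n)$.

The diagonal contributes $|\mathcal A|\ll x\mathfrak S(x)$. For any other pair, the first index $i$ with $m_i\ne n_i$ satisfies $i<i_0$, by the choice of $\mathcal T$, and
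$$c_i(m_i^{\ell_i}-n_i^{\ell_i})=\Phi_{i+1}(\mathbf n)-\Phi_{i+1}(\mathbf m).$$
By (5.2), Proposition 5.1 and (5.1), the number of pairs with a given $i$ is
$$\ll M_0\cdots M_{i-1}\,|\mathcal C_{i+1}|^2\,\mathfrak S(x)\ll|\mathcal C_0|\,\mathfrak S(x).$$
Hence $V_2\ll x\mathfrak S(x)$, and the Cauchy–Schwarz inequality gives
$$V_0(x)\ge|\mathcal A|^2/V_2\gg x/\mathfrak S(x).$$
Together with (1.1), this proves Theorem 1.1. ∎
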